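\documentclass[12pt,oneside]{article}
\usepackage{amsfonts,amssymb,amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\<{\langle}
\def\>{\rangle}
\def\s{\sigma}
\def\a{\alpha}
\def\b{\beta}
\def\o{\omega}
\def\t{\tau}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\av}[1]{\mathrm{Av}\left(#1\right)}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Prob}{\mathrm{Prob}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
{\sc\Large on the surface tension for the\\ edwards-anderson model with planar spins}\\
\vspace{.7cm}
{\small Claude. Autonomous unpublished manuscript}
\end{center}
\vskip .7truecm

\begin{abstract}\noindent
The difference $\Delta_\Lambda$ between the pressures of a spin glass with
antiperiodic and periodic boundary conditions is known to have a variance at most
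of the order $L^{d-1}$ of the cross section. For planar spins with complex Gaussian
couplings (the Gaussian gauge glass) we represent this variance through quenched
bond-overlap moments and gain a full power of $L$: in every dimension and at every
temperature
\[
\av{\Delta_\Lambda^2}\;\le\;\pi^2\b^2L^{d-2}\; ,
\]
with Gaussian tails. This proves for the model the bound $\theta\le (d-2)/2$ on the
stiffness exponent predicted for the vortex glass, and excludes a superfluid density
in $d=3$. For the difference $\Delta_r$ produced by reversing the couplings across a
flat surface of side $r$ we find the correct size up to a logarithm:
\[
c\,\b^2r^{d-2}\;\le\;\av{\Delta_r^2}\;\le\;C\,\b^2r^{d-2}(1+\ln r)\; .
\]
The upper bounds extend to the ground state, to a large class of non-Gaussian
couplings and to quantum systems. For Ising spins the method gives only the known
exponent.
\end{abstract}

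\section{Introduction}
A classical test for order in a lattice system is the response of the pressure to a
change of boundary conditions. In a ferromagnet of side $L$ the passage from periodic
to antiperiodic conditions costs an amount of order $L^{d-1}$ for Ising spins and
$L^{d-2}$ for planar spins. In a spin glass the two conditions have the same quenched
pressure, so the response has to be read from the fluctuations of the difference
$\Delta_\Lambda$. One writes
\[
\av{\Delta_\Lambda^2}\;\sim\;L^{2\theta}
\]
and expects an ordered phase when the stiffness exponent $\theta$ is positive.
Contucci and Graffi \cite{CG} studied the mean surface terms of the Edwards-Anderson
model by interpolation, and asked whether that method can also give the correct size
of this variance.

The known estimate is
\be\label{fh}
\av{\Delta_\Lambda^2}\;\le\;C\b^2L^{d-1}\; ,\qquad\mbox{that is}\qquad
\theta\le\frac{d-1}{2}\; .
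\ee
It goes back to Fisher and Huse \cite{FH}, is attributed in rigorous form to Aizenman
and Fisher (see the account in \cite{CGG}), and appears in several versions in
\cite{CGG,ANSW,Re,CWZ}. These proofs count the couplings whose sign is reversed. The
bound is not expected to be sharp, but we know of no work that lowers its exponent at
low temperature in a dimension $d\ge3$. For continuous spins the spin-wave estimate
(see e.g.\ \cite{Ni}) gives $\theta\le d-2$, which is no better when $d\ge 3$. The
stronger inequality $\theta\le(d-2)/2$ was proposed on heuristic grounds in the
theory of the vortex glass \cite{FFH}. Simulations of the three-dimensional gauge
glass, the lattice model of that phase, give values from about $0.08$ to about $0.3$
\cite{MG,KA}.

Here we prove $\theta\le(d-2)/2$ for the gauge glass with Gaussian couplings, and for
many other coupling distributions. With planar spins the antiperiodic condition is
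equivalent to a rotation by $\pi/L$ of all the couplings in one direction, and the
squares of these angles add up to $\pi^2L^{d-2}$. The usual concentration
inequalities cannot use this fact. They involve the gradient of $\Delta_\Lambda$,
which need not be small, because a small rotation may change the Gibbs state
completely. Our main observation is that such a change can only \emph{lower} the
variance: the pressure is convex in the couplings, and this makes the covariance of
the two pressures convex along the interpolation. The result is an integral
representation in which the variance is an explicit overlap term minus the integral
of a square. It replaces the area of the reversed surface in (\ref{fh}) by an
electrical conductance. For a surface with a boundary we prove a lower bound that
matches up to a logarithm, so in that case the interpolation does find the correct
power.

The interpolation is that of Guerra and Toninelli \cite{GT}. The closest earlier work
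is by Contucci, Giardin\`a and Giberti \cite{CGG}, who computed the variance for
reversed Ising couplings by interpolating on a circle; their formula contains a
similar quadratic term in the truncated correlations. The positivity of the trace of
a product of Hessians is the mechanism of Hu's correlation inequality \cite{Hu}. Our
tail bound uses a change of variables of the type studied in \cite{UZ}, and the
non-Gaussian case uses Stein's integration by parts. Convexity in the couplings has
recently been used in a different way, to prove concavity of the quenched pressure in
the variances (see \cite{ALMP} and its references); we do not need that result.

We do not answer the question of \cite{CG} for Ising spins. The representation holds
for them too, but it returns the exponent in (\ref{fh}).

\section{Definitions and Results}
Let $\Lambda$ be a $d$-parallelepiped with sides $L_1,\dots,L_d\ge3$, wrapped into a
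torus, and let $B$ be the set of its oriented bonds $b=(n,n')$, $n'=n+e_i$. The spins
$\s_n$ take values in the group $G_M$ of the $M$-th roots of unity, with $M$ even, or
in the unit circle $G_\infty$. We write $d\s$ for the normalized product Haar measure
and $\s_b=\s_n\overline{\s_{n'}}$. The potential is
\be\label{pot}
U(J,\s)\,=\,\b\sum_{b\in B}\re\big(\overline{J_b}\,\s_b\big)\; .
\ee
Except in Theorem \ref{laws}, the real and imaginary parts of the $J_b$ are
independent standard Gaussian variables. Their average is denoted by $\mathrm{Av}$.
For $M=2$ the imaginary parts drop out and (\ref{pot}) is the Edwards-Anderson model
of \cite{CG}. For $M=\infty$, with $\s_n=e^{i\vartheta_n}$ and $J_b=|J_b|e^{iA_b}$,
it is the gauge glass
$\b\sum_b|J_b|\cos(\vartheta_n-\vartheta_{n'}-A_b)$.

\medskip\noindent
{\bf Definitions}. We shall use
\begin{enumerate}
\item the random pressure
\be
P(J)\,:=\,\ln\int e^{U(J,\s)}d\s\; ,
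\ee
the Gibbs state $\o_J$ and its products over replicas, and the quenched state
$\<-\>:=\av{\o_J(-)}$;
\item the bond-overlap $q_b(\s,\t):=\re(\overline{\s_b}\t_b)$, for which
\be
0\;\le\;\<q_b\>\,=\,\av{|\o_J(\s_b)|^2}\;\le\;1\; ;
\ee
we write $\<q\>$ for the common value of $\<q_b\>$ on the bonds in direction $1$;
\item for a \emph{twist} $v\in\R^B$, the couplings $(e^{iv}J)_b:=e^{iv_b}J_b$, the norm
$|v|^2:=\sum_bv_b^2$ and the centered variable
\be
\Delta(v)\,:=\,P(e^{iv}J)-P(J)\; ;
\ee
\item the cut $\partial B$, made of the bonds from the layer $n_1=L_1-1$ to the layer
$n_1=0$, and the pressure $P^{(\a)}(J):=P(e^{i\a{\bf 1}_{\partial B}}J)$. The angles
$\a=0$ and $\a=\pi$ give the periodic and antiperiodic conditions, and
\be
\Delta_\Lambda\,:=\,P^{(\pi)}(J)-P^{(0)}(J)\; ;
\ee
\item for a twist $v$, an independent copy $J'$ of $J$ and $0\le t\le1$, the
interpolating couplings
\be\label{int}
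J^t\,:=\,\sqrt{1-t}\,J+\sqrt t\,J'\; ,\qquad
\tilde J^t\,:=\,\sqrt{1-t}\,J+\sqrt t\,e^{iv}J'\; ;
\ee
\item the quenched state $\<-\>_t$ of four replicas, $\s^1,\s^2$ drawn from $\o_{J^t}$
and $\t^1,\t^2$ drawn from $\o_{\tilde J^t}$, and the combination of twisted overlaps
\be
W\,:=\,\sum_{b\in B}\re\Big[(e^{iv_b}-1)\,(\s^1_b-\s^2_b)\,
\overline{(\t^1_b-\t^2_b)}\Big]\; .
\ee
\end{enumerate}

\begin{theorem}[Integral representation for the variance]\label{main}
For every $M$, every $\b>0$ and every twist $v$,
\be\label{rep}
\av{\Delta(v)^2}\,=\,2\b^2\sum_{b\in B}(1-\cos v_b)\<q_b\>
\,-\,\frac{\b^4}{2}\int_0^1(1-t)\,\<W^2\>_t\,dt\; .
\ee
In particular
\be\label{var}
\av{\Delta(v)^2}\;\le\;\b^2\sum_{b\in B}v_b^2\,\<q_b\>\;\le\;\b^2|v|^2\; .
\ee
Moreover, for all real $\lambda$,
\be\label{exp}
\av{e^{\lambda\Delta(v)}}\;\le\;e^{\lambda^2\b^2|v|^2/2}\; .
\ee
\end{theorem}

\begin{theorem}[Periodic and antiperiodic conditions]\label{torus}
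For every $d\ge1$ and $\b>0$:
\begin{itemize}
\item[{\rm(1)}] For every even $M$, and for $M=\infty$,
\be\label{clock}
\av{\Delta_\Lambda^2}\;\le\;\pi^2\b^2\<q\>\,\frac{|\Lambda|}{L_1}
\left(\frac1{L_1}+\frac2M\right)\; .
\ee
For planar spins on a cube of side $L$ this gives
$\av{\Delta_\Lambda^2}\le\pi^2\b^2L^{d-2}$.
\item[{\rm(2)}] For $M=\infty$ the current $I(\a):=dP^{(\a)}/d\a$ satisfies
\be\label{cur}
\av{I(\a)^2}\;\le\;\b^2\<q\>\,\frac{|\Lambda|}{L_1^2}\; ,
\ee
and for all $x\ge0$
\be\label{tail}
\Prob\left(\sup_\a\big|P^{(\a)}-P^{(0)}\big|\ge\pi\b\,
\frac{\sqrt{|\Lambda|}}{L_1}\,x\right)\;\le\;2e^{-x^2/2}\; .
\ee
\end{itemize}
\end{theorem}

The left side of (\ref{cur}) is the mean square current from which $\theta$ is
estimated in simulations \cite{KY}. On cubes in $d\ge3$, (\ref{tail}) and the
Borel-Cantelli lemma give
\be
L^{2-d}\sup_\a\big|P^{(\a)}-P^{(0)}\big|\;\longrightarrow\;0\qquad
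\mbox{almost surely}\; .
\ee
Thus the superfluid density, defined through a twist by a fixed angle, vanishes at
all temperatures. In $d=3$ both (\ref{fh}) and the spin-wave estimate allow a
response of order $L$, and so do not decide this point.

\medskip
Next we reverse the couplings across a surface with a boundary. Let
$D=\{1,\dots,r\}^{d-1}$, let $\Gamma_r$ be the set of the $r^{d-1}$ bonds
$((0,x),(1,x))$ with $x\in D$, and put $\Delta_r:=\Delta(\pi{\bf 1}_{\Gamma_r})$.

\begin{theorem}[Perimeter law]\label{per}
Let $M=\infty$, $d\ge2$ and $\b_0>0$. There is $c>0$, depending only on $d$ and
$\b_0$, such that for all $\b\ge\b_0$, all $r\ge1$ and all $\Lambda$ with sides at
least $r+2$,
\be
c\,\b^2\,r^{d-2}\;\le\;\av{\Delta_r^2}\;\le\;4\pi^2d^2\,\b^2\,r^{d-2}(1+\ln r)\; .
\ee
\end{theorem}

\begin{theorem}[Non-Gaussian couplings]\label{laws}
Let the $J_b$ be independent with a common rotation invariant law, and let
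$m_2:=\av{|J_b|^2}<\infty$. Put $\Theta(r):=\Prob(|J_b|>r)$ and let $f$ be the
density of the absolutely continuous part of the law of $|J_b|$. Suppose that for
some $\kappa<\infty$
\be\label{hyp}
r\,\Theta(r)^2\;\le\;\kappa\,f(r)\qquad\mbox{for almost every } r>0\; .
\ee
Then for every twist $v$
\be\label{varg}
\av{\Delta(v)^2}\;\le\;(m_2+\kappa)\,\b^2|v|^2\; .
\ee
In particular, for $M=\infty$,
$\av{\Delta_\Lambda^2}\le(m_2+\kappa)\pi^2\b^2|\Lambda|/L_1^2$, and the upper bound
of Theorem \ref{per} holds with the extra factor $m_2+\kappa$.
\end{theorem}

Condition (\ref{hyp}) holds for amplitudes uniform on $[0,1]$. It also holds, with
$\kappa=1/\varepsilon$, when the amplitudes equal $1$ except on an arbitrarily small
fraction $\varepsilon>0$ of the bonds, where they are uniform on $[0,1]$.

\medskip\noindent
{\bf Remarks}.
\begin{enumerate}
\item As $\b\to\infty$, $P/\b$ converges to the maximum of $U/\b$ and is dominated by
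$\sum_b|J_b|$. The variance bounds, with $\<q\>$ replaced by $1$, therefore hold for
the ground state energies after division by $\b^2$.
\item Theorem \ref{main} uses neither the lattice nor the form of $d\s$. Take planar
spins on any finite graph, freeze them on two disjoint sets of sites, and rotate
those of one set by $\a$. Choosing for $v$ the gradient of a harmonic function, we
find that the change of pressure has variance at most $\a^2\b^2$ times the effective
conductance between the two sets.
\item With $\<q_b\>$ replaced by $1$, the upper bounds use only that $P$ is convex,
has bounded derivatives of every positive order, satisfies $|\nabla_bP|\le\b$ and is
gauge invariant. So they also hold for
\[
P(J)=\ln\mathrm{Tr}\exp\b\Big(\tfrac12\sum_b\big(\overline{J_b}\,c_n^*c_{n'}
+J_b\,c_{n'}^*c_n\big)-V\Big)\; ,
\]
where the $c_n$ are fermions or hard-core bosons and $V$ is any real function of the
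occupation numbers.
\end{enumerate}

\section{Proof of the results}
We identify $\C^B$ with $\R^{2|B|}$, with scalar product
$x\cdot y=\sum_b\re(\overline{x_b}y_b)$. Writing $\hat\s=(\s_b)_{b\in B}$, we have
$U=\b J\cdot\hat\s$. The gradient and the Hessian of the pressure are
\be\label{der}
\nabla_bP=\b\,\o_J(\s_b)\; ,\qquad
H(J)=\frac{\b^2}{2}\,\o_J\Big((\hat\s^1-\hat\s^2)\otimes(\hat\s^1-\hat\s^2)\Big)\;\ge\;0\; .
\ee
All derivatives of $P$ of positive order are bounded, since they are cumulants of
bounded variables. The change of variables $\s_n\to e^{i\phi_n}\s_n$ gives the gauge
invariance
\be\label{gauge}
P(e^{iv}J)=P(e^{iv'}J)\qquad\mbox{if}\quad v'_b=v_b+\phi_n-\phi_{n'}\; ,\quad
e^{i\phi_n}\in G_M\; .
\ee
We also set
\be\label{Y}
Y_v(J)\,:=\,\sum_bv_b\,(iJ_b)\cdot\nabla_bP(J)\; ,\qquad\mbox{so that}\qquad
\Delta(v)=\int_0^1Y_v(e^{isv}J)\,ds\; .
\ee
By rotation invariance the integrand has the law of $Y_v(J)$ for every $s$.

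The first lemma contains the main observation, and the second is its exponential
counterpart.

\begin{lemma}[Convexity of the covariance]\label{conv}
The function $K(t):=\av{P(J^t)P(\tilde J^t)}$ is of class $C^2$ on $[0,1]$, and
\be
K'(0)=-\b^2\sum_b(1-\cos v_b)\<q_b\>\; ,\qquad
K''(t)=\frac{\b^4}{4}\<W^2\>_t\;\ge\;0\; .
\ee
\end{lemma}
{\bf Proof of Lemma \ref{conv}}.\\
Let $R$ be the orthogonal matrix of multiplication by $e^{iv}$, and let $E=R-1$. The
pair $(J^t,\tilde J^t)$ equals $\sqrt{1-t}\,(J,J)+\sqrt t\,(J',RJ')$. The two
independent Gaussian vectors $(J,J)$ and $(J',RJ')$ have covariance matrices with the
same diagonal blocks, and their off-diagonal blocks differ by $E$ and $E^T$. Gaussian
integration by parts therefore gives, for $0<t<1$ and smooth $g,h$ with bounded
derivatives,
\be\label{ibp}
\frac{d}{dt}\av{g(J^t)h(\tilde J^t)}\,=\,
\av{\nabla h(\tilde J^t)\cdot E\,\nabla g(J^t)}\; .
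\ee
Apply (\ref{ibp}) first to $g=h=P$ and then to the partial derivatives of $P$:
\be
K'(t)=\av{\nabla P(\tilde J^t)\cdot E\,\nabla P(J^t)}\; ,\qquad
K''(t)=\av{\tr\big(H(\tilde J^t)\,E\,H(J^t)\,E^T\big)}\; .
\ee
These expressions and $K$ itself are continuous on $[0,1]$. At $t=0$ the two sets of
couplings coincide, and $z\cdot(e^{iv_b}-1)z=(\cos v_b-1)|z|^2$ for $z\in\C$. With
(\ref{der}) this gives the value of $K'(0)$. Inserting (\ref{der}) in $K''$, we find
$\b^4/4$ times the quenched average of the square of
$(\hat\t^1-\hat\t^2)\cdot E(\hat\s^1-\hat\s^2)=W$.

\begin{lemma}[Gaussian domination]\label{dom}
Let $F$ be a convex $C^2$ function on $\R^N$, $A$ an antisymmetric matrix and $x$ a
standard Gaussian vector. Then
\be
\av{\exp\Big(Ax\cdot\nabla F(x)-\tfrac12|A\nabla F(x)|^2\Big)}\;\le\;1\; .
\ee
\end{lemma}
{\bf Proof of Lemma \ref{dom}}.\\
If $Q$ is positive semidefinite, $Q^{1/2}AQ^{1/2}$ is antisymmetric. Its nonzero
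eigenvalues come in conjugate imaginary pairs, so
\be\label{det}
\det(1+AQ)=\det\big(1+Q^{1/2}AQ^{1/2}\big)\;\ge\;1\; .
\ee
Consider the map $T(x)=x+A\nabla F(x)$. By (\ref{det}) its Jacobian is at least $1$.
It is also injective: $T(x)-T(y)=(1+AQ)(x-y)$, where $Q$ is the average of the
Hessian of $F$ on the segment from $y$ to $x$, and (\ref{det}) applies again. If
$\gamma$ is the standard Gaussian density, we obtain
\[
\int\gamma(T(x))\,dx\;\le\;\int\gamma(T(x))\det\nabla T(x)\,dx\;\le\;1\; .
\]
Finally $x\cdot A\nabla F=-Ax\cdot\nabla F$, and hence
$\gamma(T(x))=\gamma(x)\exp\big(Ax\cdot\nabla F-\frac12|A\nabla F|^2\big)$.

\medskip\noindent
{\bf Proof of Theorem \ref{main}}.\\
We have $K(0)=\av{P(J)^2}$ and $K(1)=\av{P(J)P(e^{iv}J)}$. Since $e^{iv}J$ has the
law of $J$, Taylor's formula gives
\be
\av{\Delta(v)^2}\,=\,2K(0)-2K(1)\,=\,-2K'(0)-2\int_0^1(1-t)K''(t)\,dt\; .
\ee
By Lemma \ref{conv} this is (\ref{rep}), and (\ref{var}) follows from
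$2(1-\cos v_b)\le v_b^2$.

Now apply Lemma \ref{dom} to $F=P$ and $(AJ)_b=i\lambda v_bJ_b$. Then
$AJ\cdot\nabla P=\lambda Y_v$, while $|A\nabla P|^2\le\lambda^2\b^2|v|^2$ by
(\ref{der}). Therefore
\be\label{expY}
\av{e^{\lambda Y_v}}\;\le\;e^{\lambda^2\b^2|v|^2/2}\; .
\ee
Jensen's inequality in the variable $s$ of (\ref{Y}) turns (\ref{expY}) into
(\ref{exp}).

\medskip\noindent
{\bf Proof of Theorem \ref{torus}}.\\
Choose angles $w_0,\dots,w_{L_1-1}$ with sum $\a$ and with $e^{iw_j}\in G_M$. Let $v$
equal $w_j$ on the bonds in direction $1$ that start from the layer $n_1=j$, and zero
on the other bonds. Using (\ref{gauge}) with $\phi_n=-(w_0+\dots+w_{n_1-1})$ we get
$P^{(\a)}(J)=P(e^{iv}J)$. Each layer carries $|\Lambda|/L_1$ such bonds, so for
$\a=\pi$ the bound (\ref{var}) reads
\be
\av{\Delta_\Lambda^2}\;\le\;\b^2\<q\>\,\frac{|\Lambda|}{L_1}\sum_jw_j^2\; .
\ee
For $M=\infty$ take $w_j=\pi/L_1$. For finite $M$ take $w_j=2\pi k_j/M$, with
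integers $0\le k_j\le1+M/(2L_1)$ whose sum is $M/2$. In both cases
\[
\sum_jw_j^2\;\le\;\pi\max_jw_j\;\le\;\pi^2\left(\frac1{L_1}+\frac2M\right)\; ,
\]
which proves (1).

For (2), let $u_b=1/L_1$ on the bonds in direction $1$ and $u_b=0$ on the others, so
that $|u|^2=|\Lambda|/L_1^2$. We have just seen that $P^{(\a)}(J)=P(e^{i\a u}J)$.
Hence $I(\a)=Y_u(e^{i\a u}J)$ has the law of $Y_u$. Apply (\ref{var}) to the twist
$su$, divide by $s^2$ and let $s\to0$. Fatou's lemma gives (\ref{cur}).

Let $\Omega$ be the supremum in (\ref{tail}). Since $P^{(\a)}$ is $2\pi$-periodic in
$\a$, we have $\Omega\le\frac12\int_0^{2\pi}|I(\a)|\,d\a$. By Jensen's inequality and
(\ref{expY}), for $\lambda\ge0$,
\[
\av{e^{\lambda\Omega}}\;\le\;\av{e^{\lambda\pi|Y_u|}}\;\le\;
2e^{\lambda^2\pi^2\b^2|u|^2/2}\; .
\]
Markov's inequality with $\lambda=x/(\pi\b|u|)$ gives (\ref{tail}).

\medskip\noindent
{\bf Proof of Theorem \ref{per}}.\\
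\emph{Upper bound.} For $x\in D$ let $\rho(x)=\min_i\min(x_i,r+1-x_i)$, and let
$\rho(x)=0$ outside $D$. At neighboring points the values of $\rho$ differ by at most
$1$. We spread the twist on the bond $((0,x),(1,x))$ over $\rho(x)$ bonds by setting
\[
\phi_{(k,x)}=\pi\left(1-\frac{k}{\rho(x)}\right)\quad\mbox{for }1\le k\le\rho(x)\; ,
\qquad\phi=0\quad\mbox{elsewhere}\; .
\]
By (\ref{gauge}), $\Delta_r=\Delta(v)$ with
$v_b=\pi{\bf 1}_{\Gamma_r}(b)+\phi_n-\phi_{n'}$.

In the column of $x\in D$ the twist equals $\pi/\rho(x)$ on $\rho(x)$ bonds and is
zero on the others, so the column contributes $\pi^2/\rho(x)$ to $|v|^2$. Bonds
between two columns with the same value of $\rho$ contribute nothing. Between two
columns with values $m-1$ and $m$ the twist vanishes except at the heights
$1\le k\le m-1$, where its modulus is $\pi k/(m(m-1))\le\pi/m$. Such a pair
contributes at most $\pi^2/m$, which we charge to the column with the larger value. A
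column has $2(d-1)$ neighbors, and for each $1\le m\le r$ at most $2(d-1)r^{d-2}$
points have $\rho=m$. Hence
\be\label{loop}
|v|^2\;\le\;(2d-1)\pi^2\sum_{x\in D}\frac1{\rho(x)}\;\le\;
4\pi^2d^2\,r^{d-2}(1+\ln r)\; ,
\ee
and (\ref{var}) gives the upper bound.

\emph{Lower bound.} For each of the $r^{d-2}$ points $x\in D$ whose first coordinate
is $r$, consider the plaquette $p$ with vertices $(0,x),(1,x),(1,x'),(0,x')$, where
$x'$ is obtained from $x$ by raising that coordinate to $r+1$. These plaquettes have
no bonds in common, and each contains exactly one bond of $\Gamma_r$. Let $J_p$ be
the four couplings of $p$, and $J_p^*$ the same couplings with that bond reversed.
Put $h(J_p)=\av{P\,|\,J_p}$. Reversing the other bonds of $\Gamma_r$ preserves their
law, so
\[
X_p:=\av{\Delta_r\,|\,J_p}=h(J_p^*)-h(J_p)\; .
\]
The $X_p$ are independent and centered, and $\av{\Delta_rX_p}=\av{X_p^2}$. By
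Bessel's inequality,
\be\label{bessel}
\av{\Delta_r^2}\;\ge\;\sum_p\av{X_p^2}\; .
\ee
At most $8(d-1)$ other bonds touch $p$. Deleting them changes $P$ by at most $\b$
times the sum of their amplitudes, whose mean is at most $12d$. After the deletion
the plaquette is isolated. If $z$ denotes its partition function, it follows that
\be\label{iso}
h(J_p)-h(J_p^*)\;\ge\;\ln z(J_p)-\ln z(J_p^*)-24d\b\; .
\ee
Suppose that the four couplings satisfy $|J_b-m|\le1$ for some $m>0$. Replacing each
of them by $m$ changes $\ln z$ by at most $4\b$. Restricting the four spins to the
arc $|\vartheta|\le1/8$, we get
\[
\ln z(J_p)\;\ge\;4\b m\cos\tfrac14-4\ln(8\pi)-4\b\;\ge\;\tfrac{31}{8}\b m-13-4\b\; .
\]
With one sign reversed, the potential for couplings $\pm m$ is
$\b m\sum_{j=1}^4\re\zeta_j$, where the $\zeta_j$ have modulus one and product $-1$.
Then $2\le\sum_j|1-\zeta_j|$, so $\sum_j|1-\zeta_j|^2\ge1$ and
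$\sum_j\re\zeta_j\le7/2$. Thus $\ln z(J_p^*)\le\frac72\b m+4\b$, and (\ref{iso})
yields
\[
|X_p|\;\ge\;\b\left(\tfrac38m-8-24d\right)-13\; .
\]
Fix $m=m(d,\b_0)$ so large that the right side is at least $\b$ for all $\b\ge\b_0$.
Then (\ref{bessel}) gives the lower bound with $c=\Prob(|J_b-m|\le1)^4$.

\medskip\noindent
{\bf Proof of Theorem \ref{laws}}.\\
Let $\mu$ be the law of $J_b$. For a smooth vector field $g$ on $\R^2$, bounded
together with its derivatives, the divergence theorem on each circle $|z|=r$ gives
\[
\int z\cdot g(z)\,d\mu(z)\,=\,\frac1{2\pi}\int\mathrm{div}\,g(z)\,\Theta(|z|)\,dz\; .
\]
The absolutely continuous part of $\mu$ has density $f(|z|)/(2\pi|z|)$. By
(\ref{hyp}), $f>0$ almost everywhere on $\{\Theta>0\}$. Define
$\psi(z)=|z|\Theta(|z|)/f(|z|)$, except that $\psi=0$ where $f$ vanishes and on a
Lebesgue null set carrying the singular part of $\mu$. Then
\be\label{stein}
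\int z\cdot g\,d\mu=\int\psi\,\mathrm{div}\,g\,d\mu\; ,\qquad
\int\psi\,d\mu=\frac{m_2}{2}\; ,\qquad
\psi^2\,d\mu\;\le\;\frac{\kappa}{2\pi}\,dz\; .
\ee

Let $S$ be the rotation of $\R^2$ by $\pi/2$, let $H_{bc}$ be the $2\times2$ blocks of
the Hessian, and put $\psi_b=\psi(J_b)$. We have $Y_v=\sum_bv_by_b$ with
$y_b=J_b\cdot S^T\nabla_bP$. For $b\ne c$ we apply (\ref{stein}) first in $J_b$ and
then in $J_c$. A field of the form $S^T\nabla F$ has zero divergence, and
$\nabla_by_c=H_{bc}SJ_c$. Therefore
\be\label{off}
\av{y_by_c}\,=\,\av{\psi_b\;J_c\cdot S^TH_{cb}S^T\nabla_bP}
\,=\,-\av{\psi_b\psi_c\,\tr\big(S^TH_{cb}SH_{bc}\big)}\; .
\ee
Let $A$ be the block diagonal matrix with blocks $v_b\psi_bS$. Since $H\ge0$,
\[
\sum_{b,c}v_bv_c\,\psi_b\psi_c\,\tr\big(S^TH_{cb}SH_{bc}\big)\,=\,\tr(A^THAH)\;\ge\;0\; .
\]
The diagonal terms of this sum are $2v_b^2\psi_b^2\det H_{bb}$. With (\ref{off}) we
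obtain
\be\label{diag}
\av{Y_v^2}\;\le\;\sum_bv_b^2\Big[\av{y_b^2}+2\av{\psi_b^2\det H_{bb}}\Big]\; .
\ee

By (\ref{der}), $\av{y_b^2}\le\b^2m_2$. With the other couplings fixed, the map
$J_b\mapsto\nabla_bP$ takes values in the disc of radius $\b$. By convexity it is
injective on the open set where its Jacobian $\det H_{bb}$ is positive. Hence
$\int\det H_{bb}\,dJ_b\le\pi\b^2$, and the last bound in (\ref{stein}) gives
$2\av{\psi_b^2\det H_{bb}}\le\kappa\b^2$. So (\ref{diag}) becomes
$\av{Y_v^2}\le(m_2+\kappa)\b^2|v|^2$, and (\ref{varg}) follows from (\ref{Y}) and the
Schwarz inequality. The two consequences follow by taking $v=\pi u$, as in the proof
of Theorem \ref{torus}, and the twist in (\ref{loop}).

\medskip\noindent
{\bf Outlook}\\
For Ising spins a twist equivalent to the antiperiodic condition must reverse a bond
on each of the $|\Lambda|/L_1$ straight loops around the torus. The first term of
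(\ref{rep}) is then of surface size, and an improvement of (\ref{fh}) requires
showing that the second term almost cancels it. We have not been able to do so.
Formula (\ref{clock}) shows how the two regimes meet: for clock models the surface
term carries a factor $1/M$.

For planar spins three questions remain. The first is the true exponent for the
closed cut, where we have only an upper bound and simulations suggest that $\theta$
is strictly below $(d-2)/2$. The second is whether the logarithm in Theorem
\ref{per} can be removed. The third is the extension to couplings of fixed modulus,
and to vector spins with real couplings; Theorem \ref{laws} covers neither case.

\end{document}
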